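\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{defi}{Definition}[section]
\newtheorem{lema}{Lemma}[section]
\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title[Lyndon lengths]{Lyndon lengths and subfactors of free group factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that a nonhyperfinite II$_1$-factor is isomorphic to
$\mc{L}(\mb{F}_2)$ if and only if it has a grading by finite
dimensional subspaces which satisfies a linear form of Lyndon's
cancellation axiom and a fourth moment inequality. These conditions
do not mention freeness, and they pass to graded subalgebras. It
follows that the Schreier conjecture holds for all subfactors of
$\mc{L}(\mb{F}_n)$ that are invariant under the Haagerup semigroup or
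the free Ornstein--Uhlenbeck semigroup. The conjecture for arbitrary
subfactors of finite index is not settled here.
\end{abstract}
\maketitle

\section{Introduction}\label{s1}
R. Lyndon (\cite{Ly}) showed that free groups can be recognized by the
cancellation properties of an abstract length function, and I. Chiswell
(\cite{Ch}) showed that such functions come from actions on trees.
Length functions restrict to subgroups, which explains the theorem of
Nielsen and Schreier. The corresponding conjecture for von Neumann
algebras asserts that a subfactor of finite index in an interpolated
free group factor $\mc{L}(\mb{F}_t)$ (\cite{Dy}, \cite{Ra}) is again
such a factor. As evidence for it, M. \c Stefan (\cite{St}) proved that
these subfactors have no abelian subalgebras of finite multiplicity.
All the $\mc{L}(\mb{F}_t)$, $1<t\leq\infty$, are now known to be
isomorphic (\cite{OA}, see also \cite{Sh2}). The problem is therefore
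to recognize a single factor, by a property that subfactors can inherit.

We prove an analogue of Lyndon's theorem. Let $(\mc{N},\tau)$ be a von
Neumann algebra with a faithful normal tracial state, and let
$\ip{x}{y}=\tau(y^*x)$. A {\it length} on $\mc{N}$ is a sequence of
mutually orthogonal finite dimensional subspaces
$V_n=V_n^*\subset\mc{N}$, $n\geq 0$, with weakly dense span, such that
$V_0=\mb{C}1$ and
$$V_mV_n\subset\sum_{k=0}^{\min(m,n)}V_{m+n-2k}.$$
Let $Q_n$ be the orthogonal projection onto $V_n$ (zero for $n<0$) and
$Q_{\leq n}=Q_0+\ldots+Q_n$. For $x\in V_m$ and $y\in V_n$ write $|x|=m$
and
$$x\circ_ky=Q_{m+n-2k}(xy).$$
This is the part of $xy$ in which ``exactly $k$ letters cancel''. We say
that $(V_n)$ is a {\it Lyndon length} if, for homogeneous $x,y,z$,
\begin{equation}\label{L1}\tag{L1}
(x\circ_ky)\circ_lz=x\circ_k(y\circ_lz)\quad\mbox{whenever }k+l<|y|,
\end{equation}
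and if for all $a,b\geq 0$ and $x\in V_{a+1+b}$,
\begin{equation}\label{L2}\tag{L2}
\|xx^*\|_2^2\leq\|Q_{\leq 2a}(xx^*)\|_2^2+\|Q_{\leq 2b}(x^*x)\|_2^2.
\end{equation}
Condition (\ref{L1}) says that cancellations at the two ends of $y$ do
not interact as long as one letter survives. The word length of
$\mb{F}_n$ and the chaos decomposition of a finite semicircular system
are Lyndon lengths.

We show (Theorem \ref{t1}) that an algebra with a Lyndon length is a
direct sum of interpolated free group factors and a hyperfinite algebra.
This characterizes $\mc{L}(\mb{F}_2)$ among the nonhyperfinite factors
(Corollary \ref{c1}). It also proves the Schreier conjecture for every
subfactor that is graded by a Lyndon length of the ambient factor
(Corollary \ref{c2}). We have not been able to construct a Lyndon length
on an arbitrary subfactor of finite index. By Corollary \ref{c1}, doing
so is equivalent to the full conjecture.

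The hypotheses provide no letters, generators or tree, and the proof
consists in finding them. The failure of associativity in the borderline
case $k+l=|y|$ defines a ternary product, whose simple components are
the edges of a graph of algebras. The splitting of ternary products
according to sign is familiar from H. Zettl's work (\cite{Ze}), and
(\ref{L2}) serves only to exclude the negative sign. After cutting along
these edges, associativity holds in the borderline case as well. We then
identify what remains with the Wick calculus on the paths of a weighted
graph. That calculus and its von Neumann algebra were studied by
A. Guionnet, V. Jones, D. Shlyakhtenko and K. Walker (\cite{GJS},
\cite{JSW}), V. Kodiyalam and V. Sunder (\cite{KS}), and M. Hartglass
(\cite{Har}). These authors start from a graph or a planar algebra,
whereas we have to reconstruct one.

We recall the results that will be used. Let $\mc{F}$ be the class of
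semifinite von Neumann algebras with separable predual that are direct
sums of a hyperfinite algebra and of factors $\mc{L}(\mb{F}_t)$ or
$\mc{L}(\mb{F}_t)\otimes\mc{B}(l^2)$. It is closed under corners and
amplifications (\cite{Dy}, \cite{Ra}). By a theorem of D. Redelmeier
(\cite{Re}, extending \cite{DR}), if $\mc{A},\mc{B}\in\mc{F}$ have
faithful normal traces that agree and are semifinite on a common atomic
subalgebra $\mc{D}$, then $\mc{A}*_\mc{D}\mc{B}\in\mc{F}$.

A weighted graph consists of a countable set $\mc{V}$ of vertices with
weights $\mu_v>0$, and a countable set $\mc{E}$ of edges with a source
map $s:\mc{E}\rightarrow\mc{V}$ and an involution $e\mapsto e^*$, which
may have fixed points. Its algebra $\mc{G}$ is generated by
$l^\infty(\mc{V})=\bigoplus_v\mb{C}q_v$ and by an
$l^\infty(\mc{V})$-valued semicircular family (\cite{Sh1})
$$X_e=X_{e^*}^*\in q_{s(e)}\mc{G}q_{s(e^*)},\qquad
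E(X_eX_f)=\delta_{f,e^*}\,\mu_{s(e)}^{-1}\,q_{s(e)}.$$
It has a trace $\mathrm{Tr}=\mathrm{Tr}\circ E$ with
$\mathrm{Tr}(q_v)=\mu_v$. The Wick products $X(\alpha)$, indexed by the
paths $\alpha$, form a linear basis of a weakly dense $*$-subalgebra.
Here $X(v)=q_v$, $X(e)=X_e$ and $X(\alpha)^*=X(\alpha^*)$. The Wick
products of nonempty paths have trace zero, and for composable paths
\begin{equation}\label{wick}
X(\alpha e)X(f\beta)=X(\alpha ef\beta)+
\delta_{f,e^*}\,\mu_{s(e)}^{-1}X(\alpha)X(\beta).
\end{equation}

The algebra $\mc{G}$ belongs to $\mc{F}$, even if the graph is not
locally finite. Indeed, let $K=\mc{E}\sqcup\mc{V}$, put $s(v)=v$, and
compress $\mc{G}\otimes\mc{B}(l^2K)$ by
$r=\sum_{i\in K}q_{s(i)}\otimes\varepsilon_{i,i}$, where
$\varepsilon_{i,j}$ are the matrix units. The compression is generated
by the type I algebra $\mc{A}=r(l^\infty(\mc{V})\otimes\mc{B}(l^2K))r$
and the $\mc{A}$-valued semicircular family
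$X_e\otimes\varepsilon_{e,e^*}$. The covariance of this family factors
through the expectation onto the diagonal $\mc{D}\subset\mc{A}$ and
takes values in $\mc{D}$. Hence the family is free from $\mc{A}$ over
$\mc{D}$ (\cite{NSS}). Together with $\mc{D}$ it generates a type I
algebra $\mc{B}$, since distinct pairs $\{e,e^*\}$ have orthogonal
supports. Thus $\mc{G}$ is a corner of $\mc{A}*_\mc{D}\mc{B}\in\mc{F}$.

\section{Wick systems}\label{s2}
We first treat the case in which associativity also holds for $k+l=|y|$.
For later use we allow several objects, and we do not assume that the
elements act as bounded operators.

\begin{defi}\label{d1}
A Wick system over a countable set $I$ is an algebraic orthogonal sum
$\mc{S}=\bigoplus\mc{S}_{ij}(n)$, $i,j\in I$, $n\geq 0$, of finite
dimensional Hilbert spaces, with an isometric conjugate linear involution
$\mc{S}_{ij}(n)\rightarrow\mc{S}_{ji}(n)$, bilinear maps
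$$\circ_k:\mc{S}_{hi}(m)\times\mc{S}_{ij}(n)\rightarrow
\mc{S}_{hj}(m+n-2k),\qquad 0\leq k\leq\min(m,n),$$
and nonzero units $p_i=p_i^*\in\mc{S}_{ii}(0)$ for $\circ_0$, such that
\begin{equation}\label{adj}
(x\circ_ky)^*=y^*\circ_kx^*,\qquad
\ip{x\circ_ky}{z}=\ip{x}{z\circ_{|y|-k}y^*},
\end{equation}
and $(x\circ_ky)\circ_lz=x\circ_k(y\circ_lz)$ whenever $k+l\leq|y|$.
We put $xy=\sum_kx\circ_ky$, and $xy=0$ if the objects do not match.
\end{defi}

In a Wick system one also has
\begin{equation}\label{transp}
(x\circ_jw)\circ_ky=x\circ_{k+2j-|w|}(w\circ_{|w|-j}y)
\qquad\mbox{if }j+k\geq|w|.
\end{equation}
Indeed, by (\ref{adj}) the inner products of the two sides with $z$ are
$$\ip{x}{(z\circ_{|y|-k}y^*)\circ_{|w|-j}w^*}\quad\mbox{and}\quad
\ip{x}{z\circ_{|y|-k}(y^*\circ_{|w|-j}w^*)}.$$
The relations (\ref{adj}) hold for any length on a tracial algebra. The
same computation therefore proves (\ref{transp}) for a Lyndon length,
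provided that $j+k>|w|$.

\begin{lema}\label{l1}
A Wick system is a weakly dense $*$-subalgebra of an algebra
$\mc{M}\in\mc{F}$ with a faithful normal trace $\mathrm{Tr}$, in such a
way that $\sum_ip_i=1$ and $\mathrm{Tr}(y^*x)=\ip{x}{y}$.
\end{lema}
\begin{proof}
We begin with the vertices of the graph. For $\alpha=(i,a)$ and
$\beta=(j,b)$, where $a,b\geq 0$, let $A_{\alpha\beta}$ be a copy of
$\mc{S}_{ij}(a+b)$. Multiply $x\in A_{\alpha\beta}$ and
$y\in A_{\beta\gamma}$ by the rule $x\cdot y=x\circ_by$. Then
$A=\bigoplus A_{\alpha\beta}$ is an associative $*$-algebra, and
$$\ip{x\cdot y}{z}=\ip{x}{z\cdot y^*}=\ip{y}{x^*\cdot z}.$$
Let $Z_\beta$ be the kernel of the left regular representation of
$A_{\beta\beta}$. Its orthogonal complement in $A_{\beta\beta}$ is a
$*$-ideal on which this representation is faithful. So it is a finite
dimensional C$^*$-algebra, and it is spanned by its minimal projections.

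If $q,q'$ are two such projections and $q\cdot A\cdot q'\neq 0$, then a
suitable multiple $t$ of any nonzero element of this space satisfies
$t\cdot t^*=q$ and $t^*\cdot t=q'$. This defines an equivalence relation.
Let $\mc{V}$ be the countable set of classes. In the class $v$ choose a
projection $q_v$, located at $(i_v,a_v)$ with $a_v$ minimal. Put
$\mu_v=\|q_v\|^2$ and
$$P_{vw}(n)=q_v\circ_{a_v}\mc{S}_{i_vi_w}(a_v+n+a_w)\circ_{a_w}q_w.$$
The maps $x\mapsto q_v\circ_{a_v}x$ and $x\mapsto x\circ_{a_w}q_w$ used
here are commuting orthogonal projections. For $x\in P_{uv}(m)$ and
$y\in P_{vw}(n)$ define $x\bullet_ky=x\circ_{a_v+k}y$. The axioms for
$\mc{S}$ show that $(P,\bullet)$ is a Wick system over $\mc{V}$, with
units $q_v$ and $P_{vw}(0)=\delta_{v,w}\mb{C}q_v$. Until the last
paragraph of the proof, degrees refer to $P$.

Call $e\in P_{uw}(n)$, $n\geq 1$, {\it primitive} if it is orthogonal to
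all $x\bullet_0y$ with $|x|,|y|\geq 1$. We claim that a primitive $e$
satisfies
\begin{equation}\label{prim}
e\bullet_ky=0\qquad\mbox{for all }y\mbox{ and all }0<k<n.
\end{equation}
Regard $e$ as an element of $A_{\alpha\beta}$, where
$\alpha=(i_u,a_u+n-k)$ and $\beta=(i_w,a_w+k)$. Then
$e\bullet_ky=e\cdot y$, and if this is nonzero, so is $e^*\cdot e$. For
$z\in Z_\beta$ we have
$\|e\cdot z\|^2=\ip{e}{e\cdot z\cdot z^*}=0$, whence
$e^*\cdot e\perp Z_\beta$. There is thus a minimal projection
$q\in A_{\beta\beta}$ with $\ip{e\cdot q}{e}\neq 0$. Write
$q=t\cdot t^*$ with $t=t\cdot q_v$. Then
$e\cdot q=(e\cdot t)\circ_{a_v}t^*$. Apply to this element the
projections given by $q_u$ and $q_w$, which fix $e$. We obtain an element
of $P_{uv}(n-k)\bullet_0P_{vw}(k)$ that is not orthogonal to $e$. This
contradiction proves (\ref{prim}).

The involution preserves primitivity. Choose orthonormal bases of the
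primitive parts of all $P_{uw}(n)$ so that their union $\mc{E}$ is
invariant under the involution, and put $s(e)=u$ for $e\in P_{uw}(n)$.
This is a weighted graph. By induction on the degree, $P$ is spanned by
the $q_v$ and the products $e_1\bullet_0\ldots\bullet_0e_m$ along paths.
If $e,f\in\mc{E}$ are composable and $|e|=|f|$, then (\ref{adj}) gives
$e\bullet_{|e|}f=\delta_{f,e^*}\mu_{s(e)}^{-1}q_{s(e)}$.

We now compute $(x\bullet_0e)\bullet_k(f\bullet_0y)$ for $k\geq 1$. If
$k<|e|$, it vanishes by associativity and (\ref{prim}). If $k\geq|e|$,
then by (\ref{transp}) it equals
$$x\bullet_{k-|e|}\big(e\bullet_{|e|}(f\bullet_0y)\big).$$
The inner factor is $(e\bullet_{|e|}f)\bullet_0y$ when $|e|\leq|f|$, and
it is $(e\bullet_{|f|}f)\bullet_{|e|-|f|}y$ when $|e|\geq|f|$. By
(\ref{prim}) and its adjoint it vanishes unless $|e|=|f|$. Summing over
$k$ we get
$$(x\bullet_0e)(f\bullet_0y)=x\bullet_0e\bullet_0f\bullet_0y
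+\delta_{f,e^*}\,\mu_{s(e)}^{-1}\,xy,$$
which is the rule (\ref{wick}). Hence
$X(e_1\ldots e_m)\mapsto e_1\bullet_0\ldots\bullet_0e_m$ is a
multiplicative and $*$-preserving map onto $P$. It carries
$\mathrm{Tr}$ to $\sum_v\ip{\,\cdot\,}{q_v}$, so it is isometric by
(\ref{adj}). Thus $P$ is a weakly dense $*$-subalgebra of
$\mc{G}\in\mc{F}$.

Finally, each $p_i$ is a finite sum of orthogonal minimal projections
$t_\gamma t_\gamma^*$, where $t_\gamma\in\mc{S}$ has degree zero and
$t_\gamma^*t_\gamma=q_{v(\gamma)}$. Here $a_{v(\gamma)}=0$ by minimality.
By (\ref{transp}) with $|w|=0$, the map
$x\mapsto(t_\gamma^*xt_{\gamma'})_{\gamma,\gamma'}$ is an isometric
$*$-isomorphism of $\mc{S}$ onto the finitely supported matrices with
entries in $P_{v(\gamma)v(\gamma')}$. We take for $\mc{M}$ the
corresponding corner of an amplification of $\mc{G}$.
\end{proof}

\section{Lyndon lengths}\label{s3}
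Fix a Lyndon length on $\mc{N}$. For $a,b\geq 0$ let $W_{a,b}$ be a copy
of $V_{a+1+b}$, and let $W=\bigoplus W_{a,b}$ be the algebraic sum. We
think of $W_{a,b}$ as consisting of words whose $(a+1)$-st letter is
marked. The involution maps $W_{a,b}$ onto $W_{b,a}$.

Given $b$, a homogeneous $w$ and $k\leq\min(b,|w|)$, consider the operator
$$W_{a,b}\rightarrow W_{a,b+|w|-2k},\qquad x\mapsto x\circ_kw,$$
defined for all $a$ at once and extended by zero for the other values of
$b$. These operators generate an algebra $\mc{R}$ of right
multiplications that {\it spare} the marked letter. It is a $*$-algebra
by (\ref{adj}). Define $\mc{L}$ in the same way, using left
multiplications. Condition (\ref{L1}) says that $\mc{L}$ and $\mc{R}$
commute. Note that a right multiplication which spares a letter also
spares all letters to the left of it, and symmetrically.

\begin{defi}\label{d2}
For $x\in W_{a,b}$, $y\in W_{a',b}$ and $z\in W_{a',b'}$, the ternary
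product $\{x,y,z\}\in W_{a,b'}$ is
$$\{x,y,z\}=Q_{a+1+b'}\big(Q_{\leq a+a'}(xy^*)\,z
+x\,Q_{\leq b+b'}(y^*z)-xy^*z\big).$$
It is zero for all other patterns of indices.
\end{defi}

This product measures the failure of associativity. For homogeneous
$x,y,z$ and $0\leq c\leq|y|+1$ put
$$T_c=Q_{|x|+|z|-|y|}\Big(\sum_{k\geq c}(x\circ_ky)z
+\sum_{l>|y|-c}x(y\circ_lz)-xyz\Big).$$
Then $T_0=T_{|y|+1}=0$, and for $c\leq|x|$ and $0\leq|y|-c\leq|z|$,
\begin{equation}\label{defect}
(x\circ_cy)\circ_{|y|-c}z-x\circ_c(y\circ_{|y|-c}z)=T_c-T_{c+1}.
\end{equation}
Let $1\leq c\leq|y|$. If $|z|\leq|y|-c$, then
$T_c=-\sum_{k<c}(x\circ_ky)\circ_{|y|-k}z=0$. Symmetrically, $T_c=0$ if
$|x|<c$. In the remaining case $T_c=\{x,y^*,z\}$, where $x$ and $y^*$ are
marked at the $c$-th letter from the right, and $z$ is marked at the
$(|y|-c+1)$-st letter from the left.

\begin{lema}\label{l2}
There is an orthogonal decomposition
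$W=W_0\oplus\bigoplus_{d\in\Delta}W_d$ into subspaces invariant under
$\mc{L}$ and $\mc{R}$, an involution $d\mapsto\bar d$ of $\Delta$, and
constants $\kappa_d=\kappa_{\bar d}>0$. There are also graded inner
product spaces $L_d=\bigoplus_aL_d(a)$ and bigraded unitary
identifications $W_d=L_d\otimes\overline{L_{\bar d}}$, with the following
properties.

i) $W_0^*=W_0$ and $(\xi\otimes\bar\eta)^*=\eta\otimes\bar\xi$.

ii) The ternary product of elements of three summands vanishes unless all
three are the same $W_d$, $d\in\Delta$. On $W_d$,
$$\{\xi_1\otimes\bar\eta_1,\xi_2\otimes\bar\eta_2,\xi_3\otimes\bar\eta_3\}
=\kappa_d\ip{\eta_2}{\eta_1}\ip{\xi_3}{\xi_2}\,\xi_1\otimes\bar\eta_3.$$

iii) The algebra $\mc{L}$ (respectively $\mc{R}$) contains the rank one
operators on the first (respectively second) tensor factor of $W_d$,
extended by zero on the other summands.

iv) Let $\eta,\eta'\in L_d(b)$, let $u\in L_d(a)$ be a unit vector, let
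$\xi,\zeta\in L_{\bar d}$ be homogeneous, and let $i\geq 1$. Then
$$(\xi\otimes\bar\eta)\circ_{b+i}(\eta'\otimes\bar\zeta)
=\ip{\eta'}{\eta}\,(\xi\otimes\bar u)\circ_{a+i}(u\otimes\bar\zeta),$$
and $(\xi\otimes\bar\eta)\circ_{b+i}y=0$ if $y\in W_{b,b'}$ is orthogonal
to $W_d$.
\end{lema}
\begin{proof}
With the indices of Definition \ref{d2}, a count of degrees gives
$$\{x,y,z\}=\sum_{j=0}^{b}x\circ_jQ_{b'-b+2j}(y^*z)
-\sum_{k=0}^{b}(x\circ_ky^*)\circ_{|y|-k}z.$$
Every multiplication here spares the marked letter of $x$, since
$|y|-k\leq b+|y|-2k$. Hence $x\mapsto\{x,y,z\}$ belongs to $\mc{R}$. As
$\{x,y,z\}^*=\{z^*,y^*,x^*\}$, the map $z\mapsto\{x,y,z\}$ belongs to
$\mc{L}$. For $w\in W_{a,b'}$, the form $F(x,y,z,w)=\ip{\{x,y,z\}}{w}$
equals
$$\tau\big(Q_{\leq a+a'}(xy^*)zw^*\big)
+\tau\big(Q_{\leq b+b'}(y^*z)w^*x\big)-\tau(xy^*zw^*).$$
Therefore $F(x,y,z,w)=F(z,w,x,y)$, and (\ref{L2}) says that
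$F(x,x,x,x)\geq 0$ on each $W_{a,b}$.

The commuting $*$-algebras $\mc{L}$ and $\mc{R}$ contain the projections
that fix $a$ and $b$, and the $W_{a,b}$ are finite dimensional. So $W$ is
an orthogonal sum of irreducible modules $L\otimes R$, where $\mc{L}$
acts on $L$ and $\mc{R}$ acts on $R$. Take $x,y,z,w$ in such summands. If
$F(x,y,z,w)\neq 0$, then $x$ and $z$ lie in the summand of $w$, and by the
symmetry of $F$ so does $y$.

Within one summand write the four arguments as $\xi_j\otimes\rho_j$,
$1\leq j\leq 4$. The form depends on $(\xi_1,\xi_4)$ and on
$(\rho_3,\rho_4)$ only through their inner products. By symmetry the same
holds for $(\xi_3,\xi_2)$ and $(\rho_1,\rho_2)$. Hence
$$F=\kappa\,\ip{\xi_1}{\xi_4}\ip{\rho_3}{\rho_4}
\ip{\xi_3}{\xi_2}\ip{\rho_1}{\rho_2},$$
and $\kappa\geq 0$ by (\ref{L2}). Let $W_0$ be the sum of the summands with
$\kappa=0$, and let $W_d$, $d\in\Delta$, be the others. The operators
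$\{x,y,\cdot\}$ and $\{\cdot,y,z\}$ give iii).

In particular the $W_d$ occur with multiplicity one, and they are exactly
the irreducible submodules with nonzero ternary product. The involution
therefore permutes them, preserving $\kappa$ and exchanging the two
tensor factors. We use it to identify the second factor of $W_d$ with
$\overline{L_{\bar d}}$, adjusting the identification by a phase when
$d=\bar d$. This gives i) and ii).

Let $r\in\mc{R}$ map each $W_{\cdot,a}$ into $W_{\cdot,b}$. For
$x\in W_{\cdot,a}$, $y\in W_{b,\cdot}$ and $i\geq 1$ we have
$$r(x)\circ_{b+i}y=x\circ_{a+i}\big(r^*(y^*)\big)^*.$$
For a generator of $\mc{R}$ this is (\ref{transp}) with strict inequality,
and the identity is stable under sums and products. Taking for $r$ the
rank one operator $\bar u\mapsto\bar\eta$ proves iv).
\end{proof}

We say that the $c$-th letter of $x\in V_n$ has {\it type} $d$, or is
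{\it null}, if $x$, viewed in $W_{c-1,n-c}$, belongs to $W_d$ or to $W_0$
respectively. Multiplications that spare a letter preserve its type. By
iii), the projections that define the types of different letters commute.

For $d\in\Delta$ fix a unit vector $u_d\in L_d(n_d-1)$, for some
$n_d\geq 1$. We say that $x$ {\it begins with} $u_d$ if, marked at its
$n_d$-th letter, it lies in $u_d\otimes\overline{L_{\bar d}}$. We say that
$x$ {\it ends with} $u_d$ if $x^*$ begins with $u_d$. Add a symbol $o$,
with $n_o=0$, for which both conditions are empty, and let
$I=\Delta\cup\{o\}$. For $d,e\in I$ let $S_{de}(m)$ be the space of those
$x\in V_{n_d+m+n_e}$ that begin with $u_d$, end with $u_e$, and whose $m$
middle letters are null. Its elements are called {\it segments}.

If $x\in S_{de}(m)$, $y\in S_{ef}(n)$ and $k\leq\min(m,n)$, then
$$x\circ_{n_e+k}y\in S_{df}(m+n-2k).$$
This is because the product spares the first $n_d+m-k$ letters of $x$ and
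the last $n-k+n_f$ letters of $y$.

Let $\mc{S}$ be the orthogonal sum of all $S_{de}(m)$ and of new lines
$\mb{C}p_d$, $d\in\Delta$. Here $p_d=p_d^*$ is placed in
$\mc{S}_{dd}(0)$, and $\|p_d\|^2=\kappa_d^{-1}$. Put $p_o=1\in S_{oo}(0)$.
Let the $p_i$ act as units, and for $x,y$ as above define
$$x\bullet_ky=\begin{cases}
x\circ_{n_e+k}y+\kappa_d\,\tau(xy)\,p_d&\mbox{if }k=m=n\mbox{ and }d=f\in\Delta,\\
x\circ_{n_e+k}y&\mbox{otherwise.}\end{cases}$$

\begin{lema}\label{l3}
$(\mc{S},\bullet)$ is a Wick system over $I$.
\end{lema}
\begin{proof}
For segments, the relations (\ref{adj}) are inherited from $\mc{N}$. When
one argument is a $p_d$, they follow from $\kappa_d\|p_d\|^2=1$.
Associativity is trivial when one argument is a unit. So let
$x\in S_{de}(m)$, $y\in S_{ef}(n)$, $z\in S_{fg}(r)$, with $k\leq m$ and
$l\leq r$. If $k+l<n$, then no term in $p_d$ occurs and (\ref{L1})
applies.

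Suppose that $k+l=n$. A component along $p_d$ can occur only if $m=k$,
$r=l$ and $d=g$. In that case, by (\ref{adj}), both bracketings have inner
product $\tau(xyz)$ with $p_d$. Put $c=n_e+k$. By (\ref{defect}), the
remaining component of $(x\bullet_ky)\bullet_lz-x\bullet_k(y\bullet_lz)$ is
$$T_c-T_{c+1}+C'-C.$$
Here $C=\kappa_e\tau(yz)x$ if $k=0$, $r=n$ and $e=g\in\Delta$, and $C=0$
otherwise. Similarly $C'=\kappa_f\tau(xy)z$ if $l=0$, $m=n$ and
$d=f\in\Delta$, and $C'=0$ otherwise. We show that $T_c=C$. The equality
$T_{c+1}=C'$ follows by taking adjoints.

If $k\geq 1$, the $c$-th letter of $y$ is null, so $T_c=0$ by Lemma
\ref{l2} ii). If $k=0$ and $e=o$, then $c=0$ and again $T_c=0$. Let $k=0$
and $e\in\Delta$. Then $x=\xi\otimes\bar u_e$ and
$y^*=\eta\otimes\bar u_e$ lie in $W_{\bar e}$, and the relevant letter of
$z$ is the $(n_f+n+1)$-st. This letter is null if $r>n$. It is absent if
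$r=n$ and $g=o$, and otherwise it has type $\bar g$. Thus $T_c=0$ unless
$r=n$ and $g=e$. In that case $z=\zeta\otimes\bar u_e$, and
$$T_c=\{x,y^*,z\}=\kappa_e\ip{\zeta}{\eta}\,x=\kappa_e\tau(yz)\,x.\qedhere$$
\end{proof}

\begin{teo}\label{t1}
If $(\mc{N},\tau)$ has a Lyndon length, then $\mc{N}$ is the direct sum of
a hyperfinite algebra and at most countably many interpolated free group
factors.
\end{teo}
\begin{proof}
Let $\mc{M}\in\mc{F}$ be the algebra that Lemma \ref{l1} associates to
$\mc{S}$, and let $\mc{D}=\bigoplus_{i\in I}\mb{C}p_i\subset\mc{M}$. Let
$\mc{B}=\mc{D}\oplus\mc{D}J$, where
$$J=J^*,\qquad J^2=1-p_o,\qquad Jp_o=0,\qquad Jp_d=p_{\bar d}J,$$
with the expectation onto $\mc{D}$ that vanishes on $\mc{D}J$. It is a
direct sum of copies of $\mb{C}$, $\mb{C}^2$ and $M_2(\mb{C})$. The trace
of $\mc{D}$ extends to a trace on $\mc{B}$ because
$\kappa_d=\kappa_{\bar d}$. Hence $\mc{P}=\mc{M}*_\mc{D}\mc{B}\in\mc{F}$.
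We prove that $\mc{N}\simeq p_o\mc{P}p_o$.

A weakly dense $*$-subalgebra of $p_o\mc{P}p_o$ is spanned by the reduced
words
$$x_0Jx_1J\ldots Jx_r,\qquad x_0\in S_{oe_1},\ x_1\in S_{\bar e_1e_2},\
\ldots,\ x_r\in S_{\bar e_ro},$$
with $e_j\in\Delta$ (for $r=0$, $x_0\in S_{oo}$). As a vector space it is
the direct sum of the corresponding tensor products. The trace vanishes
on the words with $r\geq 1$ and agrees with $\tau$ on $S_{oo}$.

Suppose that $x=\xi\otimes\bar u_e$ ends with $u_e$ and
$y=u_{\bar e}\otimes\bar\eta$ begins with $u_{\bar e}$. We glue them along
the marked letter:
$$x\diamond y=\kappa_e^{1/2}\,\xi\otimes\bar\eta\in\mc{N}.$$
By Lemma \ref{l2} iii), this element is obtained from $x$ by an operator
in $\mc{R}$, and from $y$ by an operator in $\mc{L}$. By (\ref{L1}),
gluings at the two ends of a segment commute. Moreover
$(x\diamond y)^*=y^*\diamond x^*$. We can therefore define a linear map
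$$\Psi(x_0Jx_1J\ldots Jx_r)=x_0\diamond x_1\diamond\ldots\diamond x_r,$$
and it preserves adjoints and traces. We use the same formula for words
whose outer indices are not both $o$.

The range of $\Psi$ contains every $V_n$. To see this, let $x$ begin with
$u_d$, $d\in I$. We may assume that each letter after the $n_d$-th is null
or has a definite type. If they are all null, then $x\in S_{do}$.
Otherwise mark the first one that is not null, say of type $\bar e$, and
take a Schmidt decomposition
$$x=\sum_j\xi_j\otimes\bar\eta_j=\kappa_e^{-1/2}\sum_j
(\xi_j\otimes\bar u_e)\diamond(u_{\bar e}\otimes\bar\eta_j).$$
The two factors of each term are obtained from $x$ by operators in
$\mc{R}$ and $\mc{L}$ respectively. Hence the first is a segment in
$S_{de}$. The second begins with $u_{\bar e}$, followed by fewer letters
that are not null. We conclude by induction.

It remains to show that $\Psi$ is multiplicative. Let $e\in I$, and
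consider reduced words $\alpha=\alpha'Jx$ from $o$ to $e$ and
$\beta=yJ\beta'$ from $e$ to $o$. Here $x\in S_{de}(m)$ and
$y\in S_{ef}(n)$. The part $\alpha'J$ is absent if $d=o$, and $J\beta'$ is
absent if $f=o$. We prove by induction on the number of segments that
\begin{equation}\label{mult}
\Psi(\alpha\beta)=\sum_{k\geq n_e}\Psi(\alpha)\circ_k\Psi(\beta).
\end{equation}
For $e=o$ this is the desired statement. Taking adjoints if necessary, we
assume that $m\leq n$. By the definition of $\bullet$, we have in $\mc{P}$
\begin{equation}\label{red}
\alpha\beta=\sum_{k=0}^m\alpha'J(x\circ_{n_e+k}y)J\beta'
+\epsilon\,\kappa_d\,\tau(xy)\,\alpha'\beta',
\end{equation}
where $\epsilon=1$ if $m=n$ and $d=f\in\Delta$, and the last term is
absent otherwise.

For $0\leq k\leq m$, the product $\circ_{n_e+k}$ spares the letters along
which $x$ and $y$ are glued to the rest of their words. So (\ref{L1})
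gives
$$\Psi(\alpha)\circ_{n_e+k}\Psi(\beta)
=\Psi(\alpha')\diamond(x\circ_{n_e+k}y)\diamond\Psi(\beta').$$
This accounts for the sum in (\ref{red}). If $d=o$, there are no further
terms on either side of (\ref{mult}).

Let $d\in\Delta$ and $b=n_e+m$. Write
$\Psi(\alpha')=\xi\otimes\bar u_{\bar d}$ and $x=u_d\otimes\bar\eta$, with
$\eta\in L_{\bar d}(b)$, so that
$\Psi(\alpha)=\kappa_d^{1/2}\xi\otimes\bar\eta$. The $(b+1)$-st letter of
$\Psi(\beta)$ is null if $m<n$. It is absent if $m=n$ and $f=o$, and
otherwise it has type $\bar f$. By Lemma \ref{l2} iv), the terms of
(\ref{mult}) with $k>b$ vanish unless $m=n$ and $f=d$. In that case write
$y=\eta'\otimes\bar u_d$. Then $\ip{\eta'}{\eta}=\tau(xy)$, and Lemma
\ref{l2} iv) gives
$$\sum_{k>b}\Psi(\alpha)\circ_k\Psi(\beta)=\kappa_d\,\tau(xy)
\sum_{k\geq n_{\bar d}}\Psi(\alpha')\circ_k\Psi(\beta').$$
By induction the right side is $\kappa_d\tau(xy)\Psi(\alpha'\beta')$. This
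proves (\ref{mult}).

Thus $\Psi$ is a trace preserving $*$-homomorphism from a weakly dense
subalgebra of $p_o\mc{P}p_o$ onto a weakly dense subalgebra of $\mc{N}$.
It extends to an isomorphism, and $\mc{N}$ is a finite algebra in
$\mc{F}$.
\end{proof}

\begin{lema}\label{l4}
Let $2\leq n<\infty$. The word length of $\mb{F}_n$, and the chaos
decomposition of a semicircular system $s_1,\ldots,s_n$, are Lyndon
lengths on $\mc{L}(\mb{F}_n)$.
\end{lema}
\begin{proof}
For reduced words, $x\circ_ky$ is $xy$ if exactly $k$ letters cancel and
$0$ otherwise, so (\ref{L1}) is clear. Let $x,y,z$ be marked words as in
Definition \ref{d2}. Consider two conditions: that $x$ and $y$ agree from
the marked letter on, and that $y$ and $z$ agree up to and including the
marked letter. If neither holds, the marked letter of $y$ survives in
$xy^{-1}z$, and this word is longer than $a+1+b'$. It follows that
$\{x,y,z\}=xy^{-1}z$ if both conditions hold, and that $\{x,y,z\}=0$
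otherwise. For $x\in W_{a,b}$ and a letter $d$, let $C_d$ be the matrix of
coefficients in $x$ of the words with marked letter $d$, indexed by prefix
and suffix. Then
$$\ip{\{x,x,x\}}{x}=\sum_d\mathrm{Tr}\big((C_dC_d^*)^2\big)\geq 0,$$
which is (\ref{L2}).

For a semicircular system $V_m\simeq(\mb{C}^n)^{\otimes m}$, and by the
product formula (\cite{BS}) $x\circ_ky$ contracts the last $k$ legs of $x$
with the first $k$ legs of $y$. Associativity thus holds for all
$k+l\leq|y|$. Applying (\ref{defect}) to $(x,x^*,x)$ gives $\{x,x,x\}=0$,
so (\ref{L2}) holds with equality.
\end{proof}

\begin{cor}\label{c1}
A nonhyperfinite II$_1$-factor is isomorphic to $\mc{L}(\mb{F}_2)$ if and
only if it has a Lyndon length.
\end{cor}
\begin{proof}
Combine Theorem \ref{t1} and Lemma \ref{l4} with the isomorphisms
$\mc{L}(\mb{F}_t)\simeq\mc{L}(\mb{F}_2)$ of \cite{OA}.
\end{proof}

A length defines the operators $P_t=\sum_me^{-tm}Q_m$ on $L^2$. For the two
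lengths of Lemma \ref{l4} these are the Haagerup semigroup (\cite{Ha}) and
the free Ornstein--Uhlenbeck semigroup.

\begin{cor}\label{c2}
Let $\mc{M}$ have a Lyndon length, and let $\mc{N}\subset\mc{M}$ be a von
Neumann subalgebra such that $P_t(\mc{N})\subset L^2(\mc{N})$ for some
$t>0$. Then $\mc{N}$ is a direct sum of interpolated free group factors and
a hyperfinite algebra. In particular, a subfactor of finite index in
$\mc{L}(\mb{F}_n)$, $2\leq n<\infty$, which is invariant under the Haagerup
semigroup or the free Ornstein--Uhlenbeck semigroup is an interpolated free
group factor.
\end{cor}
\begin{proof}
Since $P_t$ is self-adjoint, it commutes with the projection onto
$L^2(\mc{N})$, and so do its spectral projections $Q_m$. The spaces
$E_\mc{N}(V_m)=V_m\cap\mc{N}$ therefore form a length on $\mc{N}$. It
inherits (\ref{L1}) and (\ref{L2}), so Theorem \ref{t1} applies. A subfactor
of finite index in a free group factor is not hyperfinite.
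\end{proof}

The hypothesis of Corollary \ref{c2} holds for the algebras of all
subgroups of $\mb{F}_n$, and for the fixed point algebra of any group of
automorphisms that commute with $P_t$. It is preserved by intersections. It
also holds for the subfactor that \cite{JSW} associates to an irreducible
subfactor planar algebra. There the products $\circ_k$ are partial
contractions, as in Lemma \ref{l4}, and the inclusion is graded. Thus every
irreducible standard invariant occurs among the subfactors to which the
corollary applies.

\end{document}
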